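\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\bs}{\backslash}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{kor}[thrm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Approximation of the $L^2$-torsion]{An elementary proof of the
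approximation of the $L^2$-torsion for coverings of hyperbolic manifolds of
finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of M\"uller and Pfaff, according
to which the normalized analytic torsion of suitable coverings $X_i$ of a
hyperbolic orbifold of finite volume converges to the $L^2$-torsion. The proof
uses neither Eisenstein series nor the trace formula. The continuous spectrum is
handled by truncating the cusps at a height which depends on the time. We only
assume that the systole of $X_i$ tends to infinity, so that the two asymptotic
hypotheses on the cusps in the original theorem are removed.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to prove the main theorem of M\"uller and Pfaff
\cite[Theorem 1.1]{MP2} by direct estimates of the heat kernel.

We begin with the compact case. Let $d=2n+1\ge 3$ and let $(G,K)$ be one of the
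pairs $(\Spin(d,1),\Spin(d))$ and $(\SO^0(d,1),\SO(d))$, so that
$\widetilde X=G/K$ is the hyperbolic space $\mathbb{H}^d$. Throughout, $\tau$ is an
irreducible finite-dimensional complex representation of $G$ which is not
isomorphic to its twist $\tau_\theta$ by the Cartan involution. On a manifold
$X=\Gamma\bs\widetilde X$ it defines a flat bundle $E_\tau$, which we equip with
the admissible metric of \cite{MtM}. Let $\Delta_p(\tau)$ be the Laplacian on
$E_\tau$-valued $p$-forms. For compact $X$ these operators define the analytic
torsion $T_X(\tau)$. Bergeron and Venkatesh \cite[Theorem 4.5]{BV} showed that
$\log T_{X_i}(\tau)/\vol(X_i)$ tends to a constant $t^{(2)}_{\widetilde X}(\tau)$,
the $L^2$-torsion per unit volume, if the $X_i$ are compact and their
injectivity radius tends to infinity.

Now fix a lattice $\Gamma_0$ in $G$, possibly with torsion, and put
$X_0=\Gamma_0\bs\widetilde X$. We consider torsion-free subgroups
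$\Gamma\subset\Gamma_0$ of finite index such that
\begin{equation}\label{assum}
\Gamma\cap P=\Gamma\cap N_P
\end{equation}
for all cuspidal parabolic subgroups $P$, where $N_P$ is the unipotent radical.
Let $X=\Gamma\bs\widetilde X$. We take $\vol(X_0)$ to be the covolume of
$\Gamma_0$ in $G$, normalized such that $\vol(X)=[\Gamma_0:\Gamma]\vol(X_0)$.
We fix height functions in the cusps of $X_0$, pull them back to $X$, and let
$X(Y)$ be the part of $X$ of height at most $Y$. If $K_X(t,x,x')$ is the kernel of
$e^{-t\Delta_p(\tau)}$, then following \cite{MP1}, \cite{MP2} one puts
\begin{equation}\label{regtrace}
\Tr_{\reg}\bigl(e^{-t\Delta_p(\tau)}\bigr):=\lim_{Y\to\infty}
\Bigl(\int_{X(Y)}\tr K_X(t,x,x)\,dx-a_X(t)\log Y\Bigr),
\end{equation}
where $a_X(t)$ is the unique number for which the limit exists. The analytic
torsion is defined, using analytic continuation in $s$, by
\begin{equation}\label{tors}
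\log T_X(\tau):=\frac12\sum_{p=1}^d(-1)^pp\,\frac{d}{ds}\Bigl(\frac1{\Gamma(s)}
\int_0^\infty\Tr_{\reg}\bigl(e^{-t\Delta_p(\tau)}\bigr)t^{s-1}\,dt\Bigr)
\Big|_{s=0}.
\end{equation}
The constant $t^{(2)}_{\widetilde X}(\tau)$ is given by the same formula, with
$\tr K_{\widetilde X}(t,x,x)$ in place of the regularized trace. That these
definitions make sense will also come out of the proof. Let $\ell(\Gamma)$ be the
length of a shortest closed geodesic of $X$. The main result is as follows.

\begin{thrm}\label{Mainthrm}
Let $\Gamma_i$, $i\ge1$, be torsion-free subgroups of finite index of $\Gamma_0$
which satisfy \eqref{assum}, and let $X_i=\Gamma_i\bs\widetilde X$. If
$\ell(\Gamma_i)\to\infty$, then for every $\tau\not\cong\tau_\theta$ one has
\begin{equation}\label{limit}
\lim_{i\to\infty}\frac{\log T_{X_i}(\tau)}{[\Gamma_0:\Gamma_i]}
=t^{(2)}_{\widetilde X}(\tau)\vol(X_0).
\end{equation}
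\end{thrm}

M\"uller and Pfaff proved this under two further hypotheses. They require the
sequence to be cusp-uniform, which means that the shapes of the cross-sections of
the cusps stay in a compact set. They also require that
\[
\sum_{P}\bigl(1+\log[\Gamma_0\cap N_P:\Gamma_i\cap N_P]\bigr)
=o([\Gamma_0:\Gamma_i]),
\]
where $P$ runs over the cusps of $X_i$. We shall deduce Theorem \ref{Mainthrm} from
an estimate for a single covering. Let $\inj(x)$ be the injectivity radius of $X$
at $x$ and put
\[
\varepsilon(X):=\frac1{\vol(X)}\int_Xe^{-\inj(x)}\,dx\in(0,1].
\]

\begin{thrm}\label{Mainthrm2}
There are $C,c>0$, depending only on $\Gamma_0$, its height functions and $\tau$,
such that for all $X=\Gamma\bs\widetilde X$ as above one has
\[
\Bigl|\frac{\log T_X(\tau)}{\vol(X)}-t^{(2)}_{\widetilde X}(\tau)\Bigr|
\le C\,\varepsilon(X)^c.
\]
\end{thrm}

In Lemma \ref{Lemsys} we show that $\varepsilon(X)\le1/\sinh(\ell(\Gamma)/4)$.
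Recall that $X_i$ converges to $\widetilde X$ in the sense of Benjamini and Schramm
\cite{A} if, for every $R$, the set $\{\inj<R\}$ has volume $o(\vol(X_i))$. This
is equivalent to $\varepsilon(X_i)\to0$. By \cite[Theorem B]{Ra2} it holds for
every sequence of distinct congruence subgroups of a Bianchi group. So we also
obtain the following corollary.

\begin{kor}\label{Kor}
In Theorem \ref{Mainthrm} the condition $\ell(\Gamma_i)\to\infty$ may be replaced
by Benjamini--Schramm convergence. In particular, \eqref{limit} holds for every
sequence of distinct torsion-free congruence subgroups of a Bianchi group which
satisfy \eqref{assum}.
\end{kor}

For $d=3$, Raimbault \cite{Ra1} proved approximation for Benjamini--Schramm
convergent sequences under conditions on the cusps and on the intertwining
operators, and he left open whether a condition on the cusps is needed.
Congruence subgroups of more general groups have been treated by Matz and
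M\"uller \cite{MzM} and, with error terms, by Berland \cite{Be}. In these papers,
as in \cite{MP2}, large times are controlled through the spectral side of the trace
formula, which involves logarithmic derivatives of intertwining operators.
M\"uller and Pfaff estimate these by following a factorization of the scattering
determinant through the coverings.

Let us explain what replaces this step. The difficulty is to prove that
\[
\bigl|\Tr_{\reg}\bigl(e^{-t\Delta_p(\tau)}\bigr)\bigr|\le Ce^{-ct}\vol(X),
\qquad t\ge1,
\]
uniformly in $X$. In the compact case this follows from the spectral gap and the
positivity of the trace. The regularized trace is not positive, but the integral
in \eqref{regtrace} is. The compact argument, applied at each point, bounds this
integral by $Ce^{-t/4}(1+\log Y)\vol(X)$. On the other hand, a crude estimate in the
cusps shows that stopping at a finite $Y$ in \eqref{regtrace} causes an error of at
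most $Ce^{Ct}Y^{-1}\vol(X)$. It remains to take for $\log Y$ a large multiple of
$t$. The computation in the cusps which gives the crude estimate also takes care
of bounded times.

This choice of truncation is the new point. The separation of small and large
times is that of \cite{BV}. The computation in the cusps is Selberg's classical
treatment of the parabolic terms, carried out by counting lattice points as
Raimbault does for $d=3$ in \cite{Ra1}. Other borrowed arguments are credited
where they occur. No result of \cite{MP1} or \cite{MP2} is used.

Section \ref{secprel} fixes the notation for the cusps. Section \ref{secbol}
contains the spectral gap and the facts about the heat kernel of $\widetilde X$ that
we need. We compute the regularized trace in section \ref{sectr}, estimate it for
large time in section \ref{secdec}, and prove the theorems in section
\ref{secmain}.

\section{Preliminaries}\label{secprel}

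Put $m=d-1\ge2$. The letters $C$ and $c$ denote positive constants which may
change from line to line. They depend on $\Gamma_0$, its height functions and
$\tau$, but never on $\Gamma$.

A parabolic subgroup $P$ is cuspidal if $\Gamma_0\cap N_P$ is a lattice in $N_P$.
For each such $P$ we choose upper half-space coordinates
$(z,y_P)\in\R^m\times(0,\infty)$ in which $P$ fixes $\infty$. Then $N_P=\R^m$ acts
by translations, the volume element is $y_P^{-m-1}dz\,dy_P$, and
\begin{equation}\label{displ}
2\sinh\bigl(\tfrac12\dist(x,\lambda x)\bigr)=|\lambda|/y_P(x),\qquad
\lambda\in N_P.
\end{equation}
The function $y_P$ is unique up to a positive factor. To fix height functions on
$X_0$ is to fix these factors in such a way that
$y_{\gamma P\gamma^{-1}}(\gamma x)=y_P(x)$ for all $\gamma\in\Gamma_0$.

We use the standard description of the ends of $X_0$ \cite{GR}. There are finitely
many $\Gamma_0$-conjugacy classes of cuspidal $P$, and each parabolic element of
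$\Gamma_0$ lies in a cuspidal $P$. Moreover, there is $Y_0\ge1$ such that the
horoballs $B_P=\{y_P>Y_0\}$ are pairwise disjoint and $\Gamma_0$ acts cocompactly on
the complement of their union.

Let $\Gamma$ be as in the introduction and let $P_1,\dots,P_\kappa$ represent the
$\Gamma$-conjugacy classes of cuspidal parabolic subgroups. Let
$\Lambda_j=\Gamma\cap N_{P_j}\subset\R^m$, let $V_j$ be its covolume and let $\mu_j$
be the length of its shortest nonzero vector. Each $\Lambda_j$ is isometric to a
sublattice of one of the finitely many cusp lattices of $\Gamma_0$. Hence
$\mu_j\ge\mu_0$, where $\mu_0>0$ does not depend on $\Gamma$. By \eqref{assum}, for
$Y\ge Y_0$ the set $X-X(Y)$ is the disjoint union of the cusps
$(\Lambda_j\bs\R^m)\times(Y,\infty)$, of volume $V_jY^{-m}/m$. Therefore
\begin{equation}\label{volcusp}
\sum_jV_j\le C\vol(X),\qquad \vol(X-X(Y))\le C\vol(X)/Y.
\end{equation}
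On $B_{P_j}$ we have $e^{\inj}\le1+2\sinh(\inj)\le1+\mu_j\le C\mu_j$ by
\eqref{displ}. Integrating $e^{-\inj}$ over the cusps, we get
\begin{equation}\label{cuspeps}
\sum_jV_j/\mu_j\le C\varepsilon(X)\vol(X).
\end{equation}

\section{The twisted Laplacian and its heat kernel}\label{secbol}

We first prove the spectral gap. Its existence is known \cite[Lemma 4.1]{BV}. As we
need it for the entire spectrum of a non-compact quotient, we include a proof by
the method of Matsushima and Murakami \cite{MtM} and Raghunathan \cite{Rag}.

\begin{lem}\label{Lemgap}
On $\widetilde X$, and on its quotient by any discrete torsion-free subgroup of $G$,
one has $\Delta_p(\tau)\ge1/4$ for all $p$.
\end{lem}

\begin{proof}
Let $k_1\ge\dots\ge k_n\ge|k_{n+1}|$ be the highest weight of $\tau$. The $k_j$ lie
in $\frac12\Z$, and $\tau\not\cong\tau_\theta$ means that $k_{n+1}\neq0$. Let
$\gL=\kL\oplus\pL$ be the Cartan decomposition. Choose orthonormal bases $U_i$ of
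$\pL$ and $W_a$ of $\kL$ for the multiple of the Killing form which gives curvature
$-1$, with the sign reversed on $\kL$. The admissible metric makes $\tau(U_i)$
symmetric and $\tau(W_a)$ skew-symmetric. If forms are regarded as $K$-equivariant
functions on $G$ with values in $\Lambda^*\pL\otimes V_\tau$, then by \cite{MtM} the
exterior derivative is $D_1+D_2$, where
\[
D_1=\sum_i\epsilon_iU_i,\qquad D_2=\sum_i\epsilon_i\tau(U_i),
\]
and $\epsilon_i$ is exterior multiplication by $U_i$. Since
$\epsilon_i\epsilon_j^*+\epsilon_j^*\epsilon_i=\delta_{ij}$, the mixed terms in the
Laplacian are $\sum U_i\tau(U_i)$ and its negative. Thus
$\Delta_p(\tau)=D_1D_1^*+D_1^*D_1+L$, where
\[
L=\sum_i\tau(U_i)^2+\sum_{i,j}\epsilon_i\epsilon_j^*\tau([U_i,U_j])
=\sum_i\tau(U_i)^2+\sum_a\ad(W_a)\otimes\tau(W_a).
\]
As $\Delta_p(\tau)$ is essentially self-adjoint on compactly supported forms, it
suffices to show that $L\ge k_{n+1}^2$.

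The Casimir element $\Omega=\sum U_i^2-\sum W_a^2$ acts on $V_\tau$, and
$-\sum W_a^2$ acts on the $K$-type $V_\nu$ of highest weight $\nu$, by the scalars
\[
\tau(\Omega)=\sum_{j=1}^{n+1}k_j(k_j+2n+2-2j),\qquad
\chi(\nu)=\sum_{j=1}^n\nu_j(\nu_j+2n+1-2j).
\]
The $K$-module $\Lambda^p\pL$ is irreducible, with highest weight of the form
$\omega=(1,\dots,1,0,\dots,0)$. Let $V_\nu\subset V_\tau$ and
$V_{\nu'}\subset\Lambda^p\pL\otimes V_\nu$. Then
$\chi(\nu')\le\chi(\nu+\omega)=\chi(\nu)+\chi(\omega)+2\langle\nu,\omega\rangle$,
and the branching law \cite[Chapter 8]{GW} gives $0\le\nu_j\le k_j$ for $j\le n$.
So $L$ acts on $V_{\nu'}$ by
\[
\tau(\Omega)-\chi(\nu)-\tfrac12\bigl(\chi(\nu')-\chi(\nu)-\chi(\omega)\bigr)
\ge\tau(\Omega)-\sum_{j=1}^n\nu_j(\nu_j+2n+2-2j)\ge k_{n+1}^2.\qedhere
\]
\end{proof}

From now on $p$ is fixed. The heat operator of $\widetilde X$ is the convolution
with a function $G\to\End(\Lambda^p\pL\otimes V_\tau)$. Its trace $h_t$ is
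invariant under conjugation by $K$, and
\begin{equation}\label{period}
k_X(t,x):=\tr K_X(t,x,x)=\sum_{\gamma\in\Gamma}h_t(g^{-1}\gamma g),\qquad
x=\Gamma gK.
\end{equation}
Put $\varrho(g)=\dist(gK,K)$. We need two classical facts about $h_t$. The operator
$\Delta_p(\tau)$ is a connection Laplacian plus a parallel endomorphism. So its heat
kernel is dominated by $e^{Ct}$ times the scalar heat kernel \cite{HSU}, \cite{DL},
which in turn is at most the Euclidean one \cite{DGM}. Hence
\begin{equation}\label{gauss}
|h_t(g)|\le Ce^{Ct}t^{-d/2}e^{-\varrho(g)^2/4t},\qquad t>0,\ g\in G.
\end{equation}
Secondly, by the local heat expansion \cite[Chapter 2]{BGV} there are finitely many
smooth functions $u_k$, invariant under conjugation by $K$, such that
\begin{equation}\label{local}
h_t(g)=t^{-d/2}e^{-\varrho(g)^2/4t}\sum_{k\ge0}t^ku_k(g)+O(t),\qquad
0<t\le1,\ \varrho(g)\le1.
\end{equation}

Choose upper half-space coordinates in which $K$ fixes $(0,1)$, and let $n(v)\in G$
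be the unipotent translation by $v\in\R^m$. Put
\[
f_t(v)=h_t(n(v)),\qquad a(t)=\int_{\R^m}f_t(v)\,dv,\qquad
b(t)=\int_{\R^m}f_t(v)\log|v|\,dv.
\]
Every unipotent element is $K$-conjugate to some $n(v)$, and $n(v)$ is
$K$-conjugate to $n(v')$ if $|v|=|v'|$. So $f_t$ is radial, and by \eqref{displ}
\begin{equation}\label{unip}
h_t(g^{-1}\lambda g)=f_t\bigl(\lambda/y_P(gK)\bigr),\qquad\lambda\in N_P.
\end{equation}

\begin{lem}\label{Lemheat}
\textup{(1)} Given $\varrho_0>0$, there is $C$ such that
\[
|h_t(g)|\le Cte^{Ct}e^{-(2d+1)\varrho(g)}\quad\text{if }\varrho(g)\ge\varrho_0
\text{ or }t\ge1.
\]
Under the same condition on $g=n(v)$ one has
$|f_t(v)|\le Cte^{Ct}(1+|v|)^{-2d-1}$.

\textup{(2)} There are constants $a_0,b_0,b_1$ such that, as $t\to0$,
\[
a(t)=a_0t^{-1/2}+O(t^{1/4}),\qquad b(t)=(b_0+b_1\log t)t^{-1/2}+O(t^{1/4}).
\]
\end{lem}

\begin{proof}
For (1), split the Gaussian in \eqref{gauss} into two equal factors. We have
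$t^{-d/2}e^{-\varrho^2/8t}\le Ct$ under the stated condition, and
$\varrho^2/8t\ge s\varrho-2s^2t$ for every $s$. For $g=n(v)$ note that
$|v|=2\sinh(\varrho/2)$, so that $e^\varrho\ge1+|v|$.

In (2), the region $|v|\ge1$ contributes $O(t)$ by (1). For $|v|\le1$ we insert
\eqref{local} and use $\varrho$ as the radial variable. The function $u_0(n(v))$ is
smooth and radial, hence equal to $u_0(1)+O(\varrho^2)$, and
$|v|=\varrho(1+O(\varrho^2))$. So up to $O(t)$ and a constant factor, $a(t)$ equals
\[
\int_0^{1}t^{-d/2}e^{-\varrho^2/4t}\bigl(u_0(1)+O(t+\varrho^2)\bigr)
\varrho^{d-2}\,d\varrho,
\]
and $b(t)$ is the same with the extra factor $\log\varrho+O(\varrho^2)$. Now
substitute $\varrho=\sqrt t\,w$.
\end{proof}

\section{The regularized trace of a covering}\label{sectr}

We estimate separately the terms of \eqref{period} which belong to the cusp
containing $x$, and the remaining ones. The former lead to the following sum. Let
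$\sigma=\vol(S^{m-1})$, and for a lattice $\Lambda\subset\R^m$ of covolume $V$ put
\[
S_\Lambda(R)=\frac V\sigma\sum_{\lambda\in\Lambda,\ 0<|\lambda|\le R}|\lambda|^{-m}.
\]

\begin{lem}\label{Lemlat}
Suppose that the shortest nonzero vector of $\Lambda$ has length $\mu\ge\mu_0$. Then
there is $\alpha(\Lambda)\in\R$ such that for all $R>0$
\[
|S_\Lambda(R)-\log R-\alpha(\Lambda)|\le C\frac VR,\qquad
1+|\alpha(\Lambda)|\le C\frac V\mu,\qquad S_\Lambda(R)\le CR^m\frac V\mu,
\]
where $C$ depends only on $m$ and $\mu_0$.
\end{lem}

\begin{proof}
Let $N(R)$ be the number of $\lambda\in\Lambda$ with $0<|\lambda|\le R$, and let
$E(R)=N(R)-\sigma R^m/(mV)$. We claim that
\begin{equation}\label{count}
|E(R)|\le C(R/\mu)^{m-1},\qquad R>0.
\end{equation}
Since $V\ge c\mu^m$, this is clear for $R<\mu$. For $R\ge\mu$ we use the Lipschitz
principle \cite{Da}. By Hermite's theorem \cite{Ca}, $\Lambda$ has a basis with
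$\prod|e_k|\le CV$. By Cramer's rule the coordinates of a vector $v$ in this basis
are at most $C|v|/\mu$. In these coordinates $\Lambda$ becomes $\Z^m$, and the ball of
radius $R$ becomes an ellipsoid of volume $\sigma R^m/(mV)$ inside a sphere of radius
$CR/\mu$. The nearest point projection is $1$-Lipschitz and maps this sphere onto
the boundary of the ellipsoid. So this boundary meets at most $C(R/\mu)^{m-1}$ of the
unit cubes centered at $\Z^m$, and \eqref{count} follows.

For $R'>R$, integration by parts and \eqref{count} give
\[
S_\Lambda(R')-S_\Lambda(R)-\log(R'/R)=\frac V\sigma\int_R^{R'}u^{-m}\,dE(u)
=O(V\mu^{1-m}/R).
\]
Hence $S_\Lambda(R)-\log R$ has a limit $\alpha(\Lambda)$, from which it differs by
at most $CV\mu^{1-m}/R$. This proves the first estimate. Taking $R=\mu/2$, we get
$|\alpha(\Lambda)|\le|\log(\mu/2)|+CV\mu^{-m}$. The second estimate follows,
because $V/\mu\ge c\mu^{m-1}$, $m\ge2$ and $\mu\ge\mu_0$. The third follows from
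$S_\Lambda(R)\le CV\mu^{-m}N(R)$ and $N(R)\le C(R/\mu)^m$.
\end{proof}

For $x=gK\in\widetilde X$ let $\Gamma_x=\Gamma\cap N_P$ if $x\in B_P$, and
$\Gamma_x=\{1\}$ if $x$ lies in none of the horoballs. The remaining terms of
\eqref{period} form the function
\[
q_t(x)=\sum_{\gamma\in\Gamma-\Gamma_x}h_t(g^{-1}\gamma g),
\]
which descends to $X$.

\begin{lem}\label{Lemrem}
For all $t>0$ and $x\in X$ one has $|q_t(x)|\le Cte^{Ct}e^{-\inj(x)}$.
\end{lem}

\begin{proof}
For $x\in\widetilde X$ let $\Sigma_x$ be the set of elements of $\Gamma_0$ of infinite
order, from which we remove those in $P$ if $x\in B_P$. By \eqref{assum} we have
$\Gamma-\Gamma_x\subset\Sigma_x$. We claim that there are $\varrho_0,C>0$,
independent of $x$, such that
\begin{equation}\label{poinc}
\inf_{\gamma\in\Sigma_x}\dist(x,\gamma x)\ge\varrho_0,\qquad
\sum_{\gamma\in\Sigma_x}e^{-2d\dist(x,\gamma x)}\le C.
\end{equation}
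Since $\dist(x,\gamma x)\ge2\inj(x)$ for $\gamma\in\Gamma-\{1\}$, the lemma then
follows from Lemma \ref{Lemheat}(1).

Let $\delta\ge0$ be the distance from $x$ to the complement of the horoballs, and let
$o\in\widetilde X$ be a base point. The claim is unchanged if $x$ is moved by
$\Gamma_0$. So by cocompactness we may assume that $\dist(x,o)\le\delta+C$. Let
$\gamma\in\Sigma_x$. If $\delta>0$, then $x$ and $\gamma x$ lie at depth $\delta$ in
two disjoint horoballs. So in all cases $\dist(x,\gamma x)\ge2\delta$, and therefore
\[
\dist(o,\gamma o)\le\dist(x,\gamma x)+2\delta+C\le2\dist(x,\gamma x)+C.
\]
The series $\sum_{\gamma\in\Gamma_0}e^{-d\dist(o,\gamma o)}$ converges, because a ball
of radius $R$ has volume $O(e^{(d-1)R})$. This gives the second part of
\eqref{poinc}. If $\dist(x,\gamma x)\le1$, the same inequalities confine $x$ to a fixed
compact set and $\gamma$ to a fixed finite set. An element of $\Gamma_0$ of infinite
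order has no fixed point in $\widetilde X$, so the first part follows.
\end{proof}

Write $Z_X(t)=\Tr_{\reg}(e^{-t\Delta_p(\tau)})$,
$I_X(t,Y)=\int_{X(Y)}k_X(t,x)\,dx$ and $\alpha(X)=\sum_j\alpha(\Lambda_j)$.

\begin{prop}\label{Proptr}
The limit \eqref{regtrace} exists with $a_X(t)=\kappa a(t)$, and
\begin{equation}\label{formula}
Z_X(t)=\vol(X)h_t(1)+\alpha(X)a(t)+\kappa b(t)+Q_X(t),
\end{equation}
where for all $t>0$
\begin{equation}\label{small}
\kappa+|\alpha(X)|\le C\varepsilon(X)\vol(X),\qquad
|Q_X(t)|\le Cte^{Ct}\varepsilon(X)\vol(X).
\end{equation}
Moreover, for $t\ge1$ and $Y\ge Y_0$ one has
\begin{equation}\label{tail}
|I_X(t,Y)-\kappa a(t)\log Y-Z_X(t)|\le Ce^{Ct}Y^{-1}\vol(X).
\end{equation}
\end{prop}

\begin{proof}
Put $S_j=S_{\Lambda_j}$. By \eqref{period} and \eqref{unip}, $k_X(t,x)$ equals
$h_t(1)+q_t(x)$ on $X(Y_0)$. At height $y$ in the $j$-th cusp one has to add
$\sum_{\lambda\in\Lambda_j-\{0\}}f_t(\lambda/y)$. Since $f_t$ is radial, the
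substitution $|v|=|\lambda|/y$ in each term gives
\[
V_j\int_{Y_0}^Y\sum_{\lambda\in\Lambda_j-\{0\}}f_t(\lambda/y)\frac{dy}{y^{m+1}}
=\int_{\R^m}f_t(v)\bigl(S_j(Y|v|)-S_j(Y_0|v|)\bigr)\,dv.
\]
Put
\[
Q_X(t)=\int_Xq_t(x)\,dx-\sum_j\int_{\R^m}f_t(v)S_j(Y_0|v|)\,dv.
\]
Then $I_X(t,Y)-\kappa a(t)\log Y$ exceeds the right hand side of \eqref{formula} by
\[
-\int_{X-X(Y)}\bigl(h_t(1)+q_t(x)\bigr)\,dx
+\sum_j\int_{\R^m}f_t(v)\bigl(S_j(Y|v|)-\log(Y|v|)-\alpha(\Lambda_j)\bigr)\,dv.
\]
By \eqref{volcusp} and Lemma \ref{Lemlat}, the absolute value of this is at most
\[
\frac{C\vol(X)}Y\Bigl(|h_t(1)|+\sup|q_t|+\int_{\R^m}|f_t(v)|\frac{dv}{|v|}\Bigr).
\]
As $m\ge2$, Lemmas \ref{Lemheat}(1) and \ref{Lemrem} show that the bracket is finite
for all $t>0$ and at most $Ce^{Ct}$ for $t\ge1$. This proves \eqref{formula} and
\eqref{tail}.

The first part of \eqref{small} follows from Lemma \ref{Lemlat} and \eqref{cuspeps}.
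The first term of $Q_X(t)$ is estimated by Lemma \ref{Lemrem}. In the second term,
$S_j(Y_0|v|)$ vanishes for $|v|<\mu_0/Y_0$ and is at most $C|v|^mV_j/\mu_j$. By Lemma
\ref{Lemheat}(1) the $j$-th integral is therefore at most $Cte^{Ct}V_j/\mu_j$ in
absolute value, and we apply \eqref{cuspeps} once more.
\end{proof}

\section{Decay of the regularized trace for large time}\label{secdec}

We can now prove the uniform estimate announced in the introduction.

\begin{prop}\label{Propdec}
For $t\ge1$ one has $|h_t(1)|\le Ce^{-t/4}$ and $|Z_X(t)|\le Ce^{-t/5}\vol(X)$.
\end{prop}

\begin{proof}
Let $e$ run through an orthonormal basis of the fibre at $x$, and put
$\phi_e=K_X(1/2,\cdot,x)e$. By the semigroup property and the symmetry of the heat
kernel,
\[
k_X(t,x)=\sum_e\|K_X(t/2,\cdot,x)e\|_{L^2}^2
=\sum_e\|e^{-(t-1)\Delta_p(\tau)/2}\phi_e\|_{L^2}^2.
\]
Hence Lemma \ref{Lemgap} gives
\begin{equation}\label{pointwise}
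0\le k_X(t,x)\le e^{-(t-1)/4}\,k_X(1,x),\qquad t\ge1.
\end{equation}
The same argument on $\widetilde X$ gives the bound for $h_t(1)$.

Proposition \ref{Proptr} at $t=1$ shows that $I_X(1,Y)\le C(1+\log Y)\vol(X)$.
Integrating \eqref{pointwise} over $X(Y)$, we obtain
\[
0\le I_X(t,Y)\le Ce^{-t/4}(1+\log Y)\vol(X),\qquad t\ge1,\ Y\ge Y_0.
\]
If we divide by $\log Y$ and let $Y\to\infty$, we get
$|\kappa a(t)|\le Ce^{-t/4}\vol(X)$. Inserting both estimates into \eqref{tail}, we
find a constant $A>0$ such that
\[
|Z_X(t)|\le C\bigl(e^{-t/4}(1+\log Y)+e^{At}Y^{-1}\bigr)\vol(X)
\]
for all $t\ge1$ and all $Y\ge Y_0$. Now take $Y=Y_0e^{(A+1)t}$.
\end{proof}

\section{Proof of the main results}\label{secmain}

\begin{proof}[Proof of Theorem \ref{Mainthrm2}]
Let $F$ be one of the functions $h_t(1)$, $a(t)$, $b(t)$, $Q_X(t)$. By \eqref{local},
Lemma \ref{Lemheat}(2) and \eqref{small}, $F$ is, up to $O(t^{1/4})$ as $t\to0$, a
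linear combination of $t^{-1/2}\log t$ and of odd powers of $t^{1/2}$. So
$\int_0^1F(t)t^{s-1}dt$ continues to a function which is holomorphic at $s=0$. Let
$\mathcal M(F)$ be its value there. Since $1/\Gamma(s)=s+O(s^2)$, it follows from
\eqref{formula} and Proposition \ref{Propdec} that $T_X(\tau)$ and
$t^{(2)}_{\widetilde X}(\tau)$ are well defined. Furthermore, with
$F_X(t)=Z_X(t)-\vol(X)h_t(1)$, the contribution of the $p$-forms to
$\log T_X(\tau)-\vol(X)t^{(2)}_{\widetilde X}(\tau)$ is $\frac12(-1)^pp$ times
\[
\alpha(X)\mathcal M(a)+\kappa\mathcal M(b)+\int_0^1Q_X(t)\frac{dt}t
+\int_1^\infty F_X(t)\frac{dt}t.
\]
The numbers $\mathcal M(a)$ and $\mathcal M(b)$ do not depend on $X$. So by
\eqref{small} the first three terms are $O(\varepsilon(X)\vol(X))$. For $t\ge1$,
Proposition \ref{Proptr} with Lemma \ref{Lemheat}(1) on the one hand, and
Proposition \ref{Propdec} on the other, give
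\[
|F_X(t)|\le C\varepsilon(X)e^{At}\vol(X),\qquad|F_X(t)|\le Ce^{-t/5}\vol(X)
\]
for some constant $A>0$. Let $c=1/(10A+2)$. The geometric mean of these bounds with
weights $c$ and $1-c$ is $C\varepsilon(X)^ce^{-t/10}\vol(X)$. Hence the last term is
$O(\varepsilon(X)^c\vol(X))$. Summing over $p$ proves the theorem.
\end{proof}

Corollary \ref{Kor} is an immediate consequence. For Theorem \ref{Mainthrm} it remains
to compare $\varepsilon(X)$ with the systole. The trace computation in the following
proof is familiar from the study of systoles of cusped $3$-manifolds, see for example
\cite{AR}.

\begin{lem}\label{Lemsys}
With $\ell=\ell(\Gamma)$ one has $\varepsilon(X)\le1/\sinh(\ell/4)$.
\end{lem}

\begin{proof}
For a cuspidal $P$ let $\mu_P$ be the length of the shortest nonzero vector of
$\Gamma\cap N_P$. Let $B'_P$ be the set of points which are moved less than $\ell/2$ by
some nontrivial element of $\Gamma\cap N_P$. By \eqref{displ} this is the horoball
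$\{y_P>\eta_P\}$, where $\eta_P=\mu_P/(2\sinh(\ell/4))$.

These horoballs are pairwise disjoint. Otherwise there are nontrivial unipotent
$u,w\in\Gamma$ with different fixed points, which both move some point $x$ by less
than $\ell/2$. Place the fixed points at $\infty$ and $0$. Then $u$ is a translation,
and $w$ is the conjugate of a translation by the inversion in the unit sphere. Both
preserve the copy of $\mathbb H^3$ over a plane containing the two translation
vectors. They act on it by matrices
$\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\\xi'&1\end{smallmatrix}\right)$ with $\xi\xi'\neq0$.
The traces $2\pm\xi\xi'$ of $uw^{\pm1}$ cannot both lie in $[-2,2]$. So one of the
elements $uw^{\pm1}$ is hyperbolic. It moves $x$ by less than $\ell$, which contradicts
the definition of $\ell$.

By \eqref{assum}, each nontrivial element of $\Gamma$ is hyperbolic or lies in some
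$N_P$. So outside the $B'_P$ we have $\inj\ge\ell/4$, and hence
$e^{-\inj}\le1/\sinh(\ell/4)$. On $B'_P$ the smallest displacement is attained in
$N_P$, so that $e^{-\inj}\le1/(2\sinh(\inj))=y_P/\mu_P$. The image of the horoballs in
$X$ is a disjoint union of cusps $(\Gamma\cap N_P)\bs B'_P$, and the mean of $y_P$ over
such a cusp is $\frac m{m-1}\eta_P\le2\eta_P$. So the mean of $e^{-\inj}$ over it is at
most $2\eta_P/\mu_P=1/\sinh(\ell/4)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mainthrm}]
By Theorem \ref{Mainthrm2} and Lemma \ref{Lemsys},
\[
\Bigl|\frac{\log T_{X_i}(\tau)}{[\Gamma_0:\Gamma_i]}
-t^{(2)}_{\widetilde X}(\tau)\vol(X_0)\Bigr|\le C\sinh(\ell(\Gamma_i)/4)^{-c},
\]
and the right hand side tends to zero.
\end{proof}

\end{document}
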